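\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linktoc=page]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CE}{\mathcal{C}}
\newcommand{\WP}{\mathsf{E}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
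\newtheorem{question}[thm]{Question}

\title{Configuration spaces on surfaces and\\ the size of the cohomology of $\M_{2,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the total rational Betti number of the moduli space $\M_{2,n}$ up to a factor $n^{o(1)}$, and prove that it outgrows the Euler characteristic: the ratio of the two lies between $c(\log n)^{1/8}$ and $\exp((\log n)^{1/3+o(1)})$. Almost all of the cohomology lies within $(\log n)^{2/3+o(1)}$ degrees of the middle dimension, and it divides evenly between odd and even degrees in the limit.

The same holds for ordered configurations on a surface of genus $2$. The upper bound and the location of the cohomology extend to every genus $g\geq 2$. They follow from a degeneration of the Chevalley--Eilenberg model of configuration space to complexes governed by Kostant's theorem.
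\end{abstract}

\tableofcontents

\section{Introduction}
How much cohomology does a moduli space of curves acquire as marked points are added, and in which degrees? This paper studies the question in genus $2$, which turns out to be a critical case. All cohomology has rational coefficients, and
\[
\beta(X)=\sum_i\dim H^i(X)
\]
denotes the total Betti number.

\subsection{The total cohomology of \texorpdfstring{$\M_{2,n}$}{M2,n}}
By Harer--Zagier \cite{HZ}, for $g\geq 2$ and $n>2g+2$ one has
\begin{equation}\label{eq:HZ}
|\chi(\M_{g,n})|=\frac{(2g-1)|B_{2g}|}{(2g)!}\,(n+2g-3)!,
\end{equation}
which equals $(n+1)!/240$ when $g=2$. In any fixed degree the Betti numbers grow only polynomially \cite{JR}. The problem of finding the classes predicted by \eqref{eq:HZ} motivated the work of Gadish and Hainaut \cite{GH}. They used configurations on wedges of spheres to construct super-exponentially large subspaces of the weight $0$ part of $H^*_c(\M_{2,n})$.

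Our main result concerns the whole cohomology, in all weights.

\begin{thm}[\textbf{Genus two}]\label{thm:genus2}
There are constants $c,C>0$ such that for all large $n$,
\[
c\,(\log n)^{1/8}\ \leq\ \frac{\beta(\M_{2,n})}{(n+1)!}\ \leq\ \exp\!\Big(C(\log n)^{1/3}(\log\log n)^2\Big).
\]
\end{thm}

So the Euler characteristic predicts the correct power of $n$, yet it accounts for a vanishing proportion of the cohomology.

\begin{cor}\label{cor:parity}
The total dimensions of $H^{\mathrm{even}}(\M_{2,n})$ and $H^{\mathrm{odd}}(\M_{2,n})$ are asymptotically equal, and the ratio of either one to $|\chi(\M_{2,n})|$ tends to infinity.
\end{cor}

The proof of the upper bound also locates the cohomology. Genus $2$ is the extreme case of the argument, and higher genus comes at no extra cost.

\begin{thm}[\textbf{Concentration}]\label{thm:concentration}
Fix $g\geq 2$. There is a constant $C$ such that for all large $n$,
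\[
1\ \leq\ \frac{\beta(\M_{g,n})}{|\chi(\M_{g,n})|}\ \leq\ \exp\!\Big(C(\log n)^{1/3}(\log\log n)^2\Big).
\]
Moreover, the groups $H^i(\M_{g,n})$ with $|i-n|>(\log n)^{2/3}(\log\log n)^2$ have total dimension $o(|\chi(\M_{g,n})|)$.
\end{thm}

\begin{rmk}
Forgetting the marked points one at a time gives the elementary bound $\beta(\M_{g,n})=O(n^2|\chi(\M_{g,n})|)$. In genus $0$ this order is attained, as $\beta(\M_{0,n})=(n-1)!/2$ and $|\chi(\M_{0,n})|=(n-3)!$. Theorem \ref{thm:concentration} says that from genus $2$ on, differentials remove the entire factor $n^2$, up to $n^{o(1)}$.

The weight $0$ part of $H^*_c(\M_{2,n})$ has dimension at most $(2n+1)\,n!$ by \cite[\S4.3 and \S6.1]{GH}. By Theorem \ref{thm:genus2} it is a vanishing proportion of the whole.
\end{rmk}

\subsection{Configurations on surfaces}
Write $F(X,n)$ for the space of $n$ distinct ordered points in $X$. Let $\Sigma_g$ be a closed oriented surface of genus $g$, and $\Sigma_g^\circ$ the complement of a point. The surface $\Sigma_g$ differs from the wedges studied in \cite{GH} by a single $2$-cell, and the resulting cup product is responsible for the cancellation in the next theorem. Note that $|\chi(F(\Sigma_g^\circ,n))|=(n+2g-2)!/(2g-2)!$.

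\begin{thm}[\textbf{Punctured surfaces}]\label{thm:punctured}
Fix $g\geq2$ and put $\tau=\log n$. There is a constant $C$ such that for all large $n$ and all $0\leq j\leq\tau$,
\[
\sum_{i\leq n-j}\dim H^i(F(\Sigma_g^\circ,n))\ \leq\ \frac{(n+2g-2)!}{(2g-2)!}\,\exp\Big(C\tau^{1/3}\log^2\tau-\frac{j^2}{40\,\tau}\Big).
\]
\end{thm}

This is the source of all our upper bounds. The results on moduli spaces have the following counterpart for pure surface braid groups.

\begin{thm}[\textbf{Closed surfaces}]\label{thm:closed}
Theorem \ref{thm:genus2}, Corollary \ref{cor:parity} and Theorem \ref{thm:concentration} remain true with $F(\Sigma_g,n)$ in place of $\M_{g,n}$.
\end{thm}

\subsection{Outline of the proofs}
The two bounds are proved by unrelated methods.
\begin{itemize}
\item For the upper bound, we degenerate the Chevalley--Eilenberg (CE) complex of $\Sigma_g^\circ$ to a sum of Koszul complexes indexed by subsets $T\subseteq\{1,\dots,n\}$. The summand $T=\emptyset$ has dimension exactly $|\chi|$. Kostant's theorem shows that each value of $|T|$ contributes not much more than this. A symplectic symmetry, present before the degeneration but not after it, then lets us discard the large subsets.
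\item For the lower bound, we take the Euler characteristic of each weight separately. In genus $2$ a quadratic term in their generating function vanishes, and these numbers oscillate. Van der Corput's lemma turns the oscillation into the factor $(\log n)^{1/8}$.
\end{itemize}
The bounds in Theorem \ref{thm:genus2} do not meet, and the exact order of $\beta(\M_{2,n})$ remains open; see \S\ref{sec:questions}.

\subsection{Relations to previous work}
The weight $0$ cohomology of $\M_{2,n}$ is studied in \cite{BCGY,GH}, and Powell \cite{Po} has since computed more of the representations that govern it. We do not address the problem, posed in \cite{GH}, of decomposing those representations completely.

Finite models for the cohomology of $F(\Sigma_g,n)$ go back to K\v{r}\'i\v{z} \cite{Kr} and Totaro \cite{To}. We use the formulation of Petersen \cite{Pe20}, as does \cite{GH}. Drummond-Cole and Knudsen \cite{DK} computed the Betti numbers of unordered configurations on surfaces. For ordered configurations on the torus, Pagaria \cite{Pa} found the rate of growth in each fixed degree. For the compactifications, Kiem \cite{Ki} gives the Hodge--Deligne polynomials of $\overline{\M}_{2,n}$, and Choi--Kiem \cite{CK} find the limiting distribution of the Betti numbers of $\overline{\M}_{g,n}$. There the weight determines the degree, which is false for the open spaces considered here.

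Several ingredients are borrowed. The probability measure in \S\ref{sec:one-window} is the Charlier ensemble, see Johansson \cite{Jo}. The Koszul complexes there are close relatives of the chessboard complexes, whose Betti numbers were computed by Friedman--Hanlon \cite{FH}. The analytic mechanism behind the exponent $1/8$ is known from the instability of difference schemes in the maximum norm; see Thom\'ee \cite{Th}, Hedstrom \cite{He}, and the account in \cite{DS}.

\section{Preliminaries}
Throughout, $g\geq2$ is fixed, $n$ is large, $\tau=\log n$ and $[n]=\{1,\dots,n\}$. Implied constants depend only on $g$.

\subsection{Degenerations of complexes}
The cochain complexes that we compare are finite dimensional over $\Q$. They carry a second $\Z$-grading, called \emph{charge}, which the differential preserves. Let $H^j(X)_h$ be the part of $H^j(X)$ of charge $h$. We write
\[
X\preceq Y\quad\text{if}\quad \dim H^j(X)_h\leq \dim H^j(Y)_h\ \text{ for all } j,h,
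\]
and for real $y\geq1$ we set
\[
\|X\|_y=\sum_{j,h}y^h\dim H^j(X)_h .
\]
This quantity is additive on direct sums and multiplicative on tensor products. A vector space graded by charge is regarded as a complex in degree $0$.

\begin{lem}[\textbf{Degeneration}]\label{lem:degeneration}
Let $X$ have a homogeneous basis with a function $\phi$ to a totally ordered set. Suppose that no term of the differential decreases $\phi$, or that no term increases it. Deleting all terms that change $\phi$ gives a complex $X'$ with $X\preceq X'$.
\end{lem}
\begin{proof}
The function $\phi$ defines a finite filtration by subcomplexes, compatible with charge, whose associated graded is $X'$.
\end{proof}

\subsection{The CE-complex of a punctured surface}
Let $H=H^1_c(\Sigma_g^\circ)$, with symplectic basis $a_1,b_1,\dots,a_g,b_g$, and let $\omega$ be the orientation class in $H^2_c(\Sigma_g^\circ)$. The cup product is $\alpha\alpha'=\langle\alpha,\alpha'\rangle\omega$, and $H^0_c=0$.

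Let $L$ be the free Lie algebra on $x_1,\dots,x_n$. Define $\CE_n^j$ as the part of $\Sym(H\otimes L)\otimes\Lambda^jL$ that has degree one in each $x_v$, with differential
\begin{equation}\label{eq:d}
d\Big(\prod_m(\alpha_m\otimes l_m)\otimes\zeta\Big)=\sum_{i<k}\langle\alpha_i,\alpha_k\rangle\prod_{m\neq i,k}(\alpha_m\otimes l_m)\otimes\big([l_i,l_k]\wedge\zeta\big).
\end{equation}
Give $a_1,a_2$ charge $1$, give $b_1,b_2$ charge $-1$, and give charge $0$ to $L$ and to the other basis vectors of $H$.

\begin{prop}\label{prop:CE}
For every $j$ one has $\dim H^{n-j}(F(\Sigma_g^\circ,n))\leq\dim H^j(\CE_n)$.
\end{prop}
\begin{proof}
Let $A$ be a commutative model of the compactly supported cochains of a paracompact, locally compact Hausdorff space $X$. By \cite[Corollary 8.8]{Pe20}, $H^*_c(F(X,n))$ is the arity $n$ part of the CE-homology of the twisted Lie algebra $A\otimes \mathrm{S}\Lie$, where $(\mathrm{S}M)(n)=\sgn_n\otimes M(n)[-n]$. Filtering by the number of tensor factors gives a spectral sequence whose first page is the CE-complex of $H^*_c(X)\otimes\mathrm{S}\Lie$; see \cite[\S4.1]{GH}.

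The functor $\mathrm S$ is symmetric monoidal. So for $X=\Sigma_g^\circ$ this page is $\CE_n$, with $\CE_n^j$ placed in degree $n+j$ and the exterior factors coming from $\omega\otimes L$. Finally $H^{n+j}_c$ is Poincar\'e dual to $H^{n-j}$.
\end{proof}

\subsection{Kostant's theorem}
For a sequence of integers $\ell=(\ell_1>\dots>\ell_N\geq0)$ put
\[
|\ell|=\sum_i\ell_i,\qquad \ell!=\prod_i\ell_i!,\qquad \Delta(\ell)=\prod_{i<k}(\ell_i-\ell_k).
\]
Let $V(\ell)$ be the irreducible representation of $\GL_N$ with highest weight $(\ell_i-N+i)_i$. By Schur--Weyl duality and the formulas of Weyl and Frobenius,
\begin{equation}\label{eq:weyl-frobenius}
\dim V(\ell)=\frac{\Delta(\ell)}{\prod_{i=0}^{N-1}i!},\qquad \big[(\Q^N)^{\otimes m}:V(\ell)\big]=\frac{m!\,\Delta(\ell)}{\ell!}\quad\text{for } m=|\ell|-\tbinom N2 .
\end{equation}
Computing $\sum_m N^mw^m/m!$ with these formulas gives
\begin{equation}\label{eq:charlier}
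\sum_\ell\frac{\Delta(\ell)^2\,w^{|\ell|}}{\ell!}=e^{Nw}\prod_{i=0}^{N-1}i!\,w^i .
\end{equation}
We need the following case of \cite[Theorem 5.14]{Ko}, stated for homology.

\begin{thm}[\textbf{Kostant}]\label{thm:kostant}
Let $N=r+2$, and let $\mathfrak n=\Hom(\Q^2,\Q^r)$, an abelian subalgebra of $\mathfrak{gl}(\Q^2\oplus\Q^r)$. As a representation of $\GL_2\times\GL_r$, the homology $H_*(\mathfrak n;V(\ell))$ has one irreducible summand for each way of dividing the entries of $\ell$ into sequences $(p_1>p_2)$ and $(z_1>\dots>z_r)$. This summand has highest weight
\[
(p_1-r-1,\ p_2-r\ ;\ z_1-(r-1),\dots,z_r).
\]
\end{thm}
The summand has dimension $(p_1-p_2)\Delta(z)/\prod_{i<r}i!$, and the center of $\GL_2$ acts on it with weight $p_1+p_2-2r-1$.

\section{Degenerations of the CE-complex}

\subsection{Forests}
An \emph{increasing tree} is a rooted tree on a subset of $[n]$ in which every vertex is smaller than its children. Suppose that $t$ has root $u$ and branches $t_1,\dots,t_k$, listed in the order of their roots. Define recursively
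\[
x_t=\ad(x_{t_1})\cdots\ad(x_{t_k})\,x_u\in L .
\]
The elements $x_t$ with vertex set $B$ form a basis of the part of $L$ that is multilinear in $B$. Indeed, for $u=\min B$, the adjoint action on $x_u$ identifies this space with the part of the enveloping algebra $U(L)$ that is multilinear in $B\setminus\{u\}$. By induction and the Poincar\'e--Birkhoff--Witt theorem, the ordered products $x_{t_1}\cdots x_{t_k}$ are a basis of the latter.

Thus $\CE_n$ has a basis of increasing forests on $[n]$ with each root labeled by some $a_i$, some $b_i$, or $\omega$. The trees labeled $\omega$ are the exterior factors, and are ordered by their roots. We encode a forest as a \emph{word} $f=(f_1,\dots,f_n)$ with
\[
f_v\in\{a_1,b_1,\dots,a_g,b_g,\ \omega,\ e_1,\dots,e_{v-1}\}.
\]
Here $f_v=e_u$ means that $v$ is a child of $u$. Otherwise $v$ is a root with label $f_v$. The letters $\omega$ and $e_u$ have charge $0$.

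\begin{lem}\label{lem:words}
Let $\mathcal D_n$ have the same basis as $\CE_n$, with the following differential. It sums over all pairs $u<v$ with $(f_u,f_v)=(b_1,a_1)$ or $(b_2,a_2)$, and replaces these two letters by $(\omega,e_u)$, with sign $(-1)^{\#\{u'<u\,:\,f_{u'}=\omega\}}$. Then $\CE_n\preceq\mathcal D_n$.
\end{lem}
\begin{proof}
A term of \eqref{eq:d} brackets two trees $t$ and $s$ with roots $u<v$ and labels in $H$. If $t$ has branches $t_1,\dots,t_k$, then
\[
[x_s,x_t]=\ad(x_s)\ad(x_{t_1})\cdots\ad(x_{t_k})\,x_u.
\]
Sorting the $k+1$ factors gives a main term, in which $s$ has become a branch of $t$, plus a combination of trees with root $u$ and at most $k$ branches.

Set $\phi_u(f)=\#\{v:f_v=e_u\}-\mathbf 1_{f_u=\omega}$, and order the vectors $\phi=(\phi_1,\dots,\phi_n)$ lexicographically. In the main term $u$ gains one child and the label $\omega$, so $\phi$ is unchanged. The other terms decrease $\phi_u$, and leave $\phi_{u'}$ unchanged for $u'<u$. By Lemma \ref{lem:degeneration} we may keep only the main terms. These replace $(f_u,f_v)$ by $(\omega,e_u)$, with coefficient $\langle f_v,f_u\rangle$ times the stated sign.

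Now let $R(f)=\{v:f_v\in\{b_1,b_2,\omega\}\}$. The terms listed in the statement preserve $R(f)$. Every other main term adds $u$ to $R(f)$ and removes at most the element $v>u$. Apply Lemma \ref{lem:degeneration} again, with the function $\sum_{v\in R(f)}2^{-v}$.
\end{proof}

\subsection{Koszul complexes}
Let $S=\Q[\xi_{u,i}: u\in[n],\ i=1,2]$, with every variable of charge $-1$. Let $\xi_{u,i}$ act on words by summing over the positions $v>u$ that carry the letter $a_i$, and replacing that letter by $e_u$. These operators commute. For $u\in[n]$ consider the Koszul complex
\[
K_u=\big(S\,b_1{\wedge}b_2\longrightarrow Sb_1\oplus Sb_2\longrightarrow S\omega\big)
\]
in degrees $-1,0,1$, where $b_i\mapsto\xi_{u,i}\,\omega$ and $b_1{\wedge}b_2\mapsto\xi_{u,1}b_2-\xi_{u,2}b_1$.

Introduce a new letter $\sigma$ of degree $0$ and charge $-2$. Let $U_v$ be the vector space with basis
\[
a_1,\ a_2,\ \sigma,\quad a_3,b_3,\dots,a_g,b_g,\quad e_1,\dots,e_{v-1},
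\]
so that $\dim U_v=v+2g-2$. For $T\subseteq[n]$ the space $\bigotimes_{v\notin T}U_v$ is spanned by words, and is therefore an $S$-module. Define
\[
\mathcal K_T=\Big(\bigotimes_{u\in T}K_u\Big)\otimes_S\Big(\bigotimes_{v\notin T}U_v\Big),
\]
where the $K_u$ are tensored over $S$ and the $U_v$ over $\Q$.

\begin{lem}\label{lem:koszul}
One has $\mathcal D_n\preceq\bigoplus_{T\subseteq[n]}\mathcal K_T$.
\end{lem}
\begin{proof}
Let $P_u=(Sb_1\oplus Sb_2\to S\omega)$, a subcomplex of $K_u$. Sorting words by the set $R=R(f)$ gives
\[
\mathcal D_n=\bigoplus_{R\subseteq[n]}\Big(\bigotimes_{u\in R}P_u\Big)\otimes_SM_R,
\]
where $M_R$ is spanned by the words on $[n]\setminus R$ that avoid $b_1,b_2,\omega$.

Let $\tilde P_u=K_u\oplus S\sigma$, with the differential modified by
\[
b_1{\wedge}b_2\longmapsto\xi_{u,1}b_2-\xi_{u,2}b_1+\sigma,\qquad\sigma\longmapsto0.
\]
Use the image of $b_1{\wedge}b_2$ as a generator in place of $\sigma$. This exhibits $\tilde P_u$ as the direct sum of $P_u$ and a contractible complex, so replacing each $P_u$ by $\tilde P_u$ does not change the cohomology.

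Now apply Lemma \ref{lem:degeneration} to the number of letters $\sigma$. This turns $\tilde P_u$ into the direct sum of complexes $K_u\oplus S\sigma$. Expand the tensor product, and let $T\subseteq R$ be the set of positions where $K_u$ is chosen. For fixed $T$, the sum over all $R\supseteq T$ is $\mathcal K_T$.
\end{proof}

The summand $\mathcal K_\emptyset$ has zero differential and dimension
\[
\chi_n:=\prod_{v=1}^n(v+2g-2)=\frac{(n+2g-2)!}{(2g-2)!}.
\]
To control the other summands, put $Z_r(y)=\sum_{|T|=r}\|\mathcal K_T\|_y$.

\begin{prop}\label{prop:reduction}
For any real numbers $y_r\geq1$ and any $j\geq0$,
\[
\sum_{i\geq j}\dim H^i(\CE_n)\leq2\sum_{r\geq j}Z_r(y_r).
\]
\end{prop}
\begin{proof}
The symplectic transformation $a_i\mapsto b_i$, $b_i\mapsto-a_i$ induces an automorphism of $\CE_n$ that reverses charge. Hence at least half of $H^i(\CE_n)$ has charge $h\geq0$. By Lemmas \ref{lem:words} and \ref{lem:koszul},
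\[
\dim H^i(\CE_n)\leq2\sum_T\sum_{h\geq0}\dim H^i(\mathcal K_T)_h .
\]
The complex $\mathcal K_T$ vanishes in degrees above $|T|$, and $1\leq y_{|T|}^h$ for $h\geq0$.
\end{proof}

\section{An upper bound}

\subsection{A single window}\label{sec:one-window}
In $\mathcal K_T$ the operator $\xi_{u,i}$ acts on the positions after $u$, a set that depends on $u$. We first treat the case in which all operators act on the same positions.

Let $\mathcal K(r,m)$ be the Koszul complex of the $2r$ operators $a_i\mapsto e_u$ acting on $(\Q^2\oplus\Q^r)^{\otimes m}$, where $\Q^2=\langle a_1,a_2\rangle$ and $\Q^r=\langle e_1,\dots,e_r\rangle$. Its charge is defined as for $\mathcal K_T$. Up to regrading it computes $H_*(\mathfrak n;(\Q^{r+2})^{\otimes m})$, and charge is the weight of the center of $\GL_2$.

\begin{prop}[\textbf{Poisson average}]\label{prop:poisson}
For $r\geq0$ and real $w,y\geq1$,
\[
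\sum_{m\geq0}\frac{w^m}{m!}\,\|\mathcal K(r,m)\|_y\ \leq\ 2y\,\frac{(r+1)!}{(wy^2)^r}\,\exp\big((r+2y)w+(y-1)^2w\big).
\]
\end{prop}
\begin{proof}
For $z=(z_1>\dots>z_r\geq0)$ put $\pi_z(p)=\prod_i(p-z_i)$. If $\ell$ is divided into $(p_1>p_2)$ and $z$, then
\[
\Delta(\ell)=(p_1-p_2)\,\Delta(z)\,|\pi_z(p_1)\pi_z(p_2)|.
\]
Since $\binom{r+2}2=\binom r2+2r+1$, Theorem \ref{thm:kostant} and \eqref{eq:weyl-frobenius} show that the left side of the proposition equals
\[
\sum_z\frac{\Delta(z)^2\,w^{|z|}}{z!\,\prod_{i<r}i!\,w^i}\ \sum_{p_1>p_2\geq0}\frac{(wy)^{p_1+p_2-2r-1}}{p_1!\,p_2!}\,(p_1-p_2)^2\,|\pi_z(p_1)\pi_z(p_2)| .
\]
We need not require the $p_i$ to differ from the $z_k$, because the other terms vanish.

By \eqref{eq:charlier}, the first fraction is $e^{rw}$ times a probability distribution. Let $z$ be random with this distribution, and let $X_1,X_2$ be Poisson variables of mean $w$, all three independent. The expression becomes
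\begin{equation}\label{eq:expectation}
\frac{e^{(r+2)w}}{2\,(wy)^{2r+1}}\ \EE\Big[(X_1-X_2)^2\,y^{X_1+X_2}\,|\pi_z(X_1)\pi_z(X_2)|\Big].
\end{equation}
Apply the Cauchy--Schwarz inequality for fixed $z$, and then average over $z$. The expectation in \eqref{eq:expectation} is at most
\[
\EE\big[(X_1-X_2)^4y^{2X_1+2X_2}\big]^{1/2}\cdot\EE\big[\pi_z(X_1)^2\big].
\]

Put $\nu=wy^2\geq1$. The difference of two independent Poisson variables of mean $\nu$ has fourth moment $2\nu+12\nu^2\leq16\nu^2$. So the first factor is at most $4wy^2e^{w(y^2-1)}$.

For the second factor, $\Delta(z)^2\pi_z(p)^2$ is the squared Vandermonde product of $z_1,\dots,z_r,p$, and every set of $r+1$ nonnegative integers arises from $r+1$ pairs $(z,p)$. Thus \eqref{eq:charlier} with $N=r+1$ gives $\EE[\pi_z(X_1)^2]=(r+1)\cdot r!\,w^r$. Substituting both factors into \eqref{eq:expectation} proves the claim.
\end{proof}

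\subsection{Many windows}
We now cut $[n]$ into intervals, and let the elements of $T$ in each interval act only on the next one. Set
\[
\delta=\tau^{-1/3},\qquad\Theta=\tau-3\log\tau,\qquad n_i=n\exp\big(-\Theta(1-\delta)^i\big),
\]
so that $n_0=\tau^3$. Define
\[
I_i=\Z\cap(n_i,n_{i+1}],\qquad w_i=\log(n_{i+1}/n_i)=\delta\Theta(1-\delta)^i .
\]
Let $k$ be the largest integer with $w_k\geq2$, and let $J=[n]\setminus(I_0\cup\dots\cup I_{k-1})$. Since $\log(n/n_k)=w_k/\delta\leq3\tau^{1/3}$, for large $n$ we have
\begin{equation}\label{eq:windows}
k\leq\tau^{1/3}\log\tau,\qquad\sum_{v\in I_i}\frac1v=w_i+O(\tau^{-3}),\qquad\sum_{v\in J}\frac1v\leq4\tau^{1/3}.
\end{equation}

\begin{lem}\label{lem:oneT}
Let $1\leq y\leq2$ and let $T\subseteq[n]$ have size $r\leq20\tau$. Put $r_0=|T\cap J|$, and $r_i=|T\cap I_{i-1}|$ for $1\leq i\leq k$. For large $n$, uniformly in $y$ and $T$,
\[
\|\mathcal K_T\|_y\ \leq\ \chi_n\,y^{-2r}e^{5(y-1)^2\tau}\cdot16^{r_0}\prod_{i=1}^k\frac{8\,(r_i+1)!}{w_i^{r_i}}\cdot\prod_{u\in T}\frac1u .
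\]
\end{lem}
\begin{proof}
Define the \emph{window} of $u\in T\cap I_{i-1}$ to be $I_i\setminus T$ for $1\leq i\leq k$, and the window of $u\in T\cap J$ to be empty. Count the positions $v$ that carry a letter $e_u$ with $u\in T$ and $v$ outside the window of $u$. The differential never decreases this count. By Lemma \ref{lem:degeneration} we may therefore let $\xi_{u,1}$ and $\xi_{u,2}$ act only on the window of $u$.

The resulting complex is a tensor product over $\Q$ of three kinds of factors.
\begin{itemize}
\item Each $v\notin T$ outside $I_1\cup\dots\cup I_k$ contributes $U_v$. Here
\[
D_v:=\|U_v\|_y=v+2g-2+\eta,\qquad\eta=2y+y^{-2}-3,
\]
and $0\leq\eta\leq3(y-1)^2$ by Taylor's theorem.
\item Each $u\in T\cap J$ contributes a four-dimensional complex with zero differential. Its norm is $(1+y^{-1})^2\leq16y^{-2}$.
\item Each $1\leq i\leq k$ contributes the Koszul complex $Y_i$ of the $2r_i$ operators indexed by $T\cap I_{i-1}$, acting on $\bigotimes_{v\in I_i\setminus T}U_v$.
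\end{itemize}

Fix $i$, and let $v$ range over $I_i\setminus T$. Every such $v$ is larger than all elements of $I_{i-1}$. So $U_v$ is the direct sum of the standard module $\Q^2\oplus\Q^{r_i}$ and a trivial module of norm $D_v-r_i-2y$. Put
\[
\rho_v=\frac1{D_v-r_i-2y},\qquad\tilde w_i=\sum_v\rho_v .
\]
Since $v>\tau^3$, $r\leq20\tau$ and $w_i\geq2$, we have
\begin{equation}\label{eq:errors}
\rho_v=\frac{1+O(\tau^{-2})}v,\qquad\sum_v\rho_v^2=O(\tau^{-3}),\qquad\tilde w_i=w_i\big(1+O(\tau^{-2})\big).
\end{equation}
Expand $Y_i$ according to the set of positions at which the standard module is chosen. The $m$-th elementary symmetric function of the $\rho_v$ is at most $\tilde w_i^m/m!$, so
\[
\|Y_i\|_y\leq\prod_v\rho_v^{-1}\cdot\sum_m\frac{\tilde w_i^m}{m!}\,\|\mathcal K(r_i,m)\|_y .
\]
With $t=(r_i+2y)\rho_v$ one has $\rho_v^{-1}e^t=D_ve^t/(1+t)\leq D_ve^{t^2/2}$. Proposition \ref{prop:poisson} and \eqref{eq:errors} now give
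\begin{align*}
\|Y_i\|_y&\leq\prod_vD_v\cdot e^{O(1/\tau)}\cdot2y\,\frac{(r_i+1)!}{(\tilde w_iy^2)^{r_i}}\,e^{(y-1)^2\tilde w_i}\\
&\leq\prod_vD_v\cdot\frac{8\,(r_i+1)!}{(w_iy^2)^{r_i}}\,e^{2(y-1)^2w_i}.
\end{align*}

Multiply all the factors, using $\sum_iw_i\leq\tau$. It remains to note that $D_u\geq u$ and $\sum_{v=1}^n1/(v+2g-2)\leq\tau$, whence
\[
\prod_{v\in[n]\setminus T}D_v\leq\chi_n\,e^{3(y-1)^2\tau}\prod_{u\in T}\frac1u.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:punctured}]
First let $r\leq20\tau$. By \eqref{eq:windows}, $\sum_{v\in I_{i-1}}1/v\leq e^{2\delta}w_i$ for $1\leq i\leq k$. So the sum of $\prod_{u\in T}1/u$ over all $T$ with given $r_0,\dots,r_k$ is at most
\[
\frac{(4\tau^{1/3})^{r_0}}{r_0!}\prod_{i=1}^k\frac{(e^{2\delta}w_i)^{r_i}}{r_i!}.
\]
Insert this into Lemma \ref{lem:oneT}. The powers of $w_i$ cancel, and each $r_i$ takes at most $r+1$ values. Hence
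\[
Z_r(y)\leq\chi_n\,y^{-2r}e^{5(y-1)^2\tau+2\delta r}\cdot e^{64\tau^{1/3}}\big(8(r+1)^2\big)^k .
\]
The last two factors are $\exp(O(\tau^{1/3}\log^2\tau))$. Choose $y_r=1+r/(20\tau)\in[1,2]$. Since $\log y\geq(y-1)/2$ on $[1,2]$,
\[
-2r\log y_r+5(y_r-1)^2\tau\leq-\frac{3r^2}{80\tau},\qquad\text{while}\qquad2\delta r\leq\frac{r^2}{80\tau}+80\tau^{1/3}.
\]
Therefore
\[
Z_r(y_r)\leq\chi_n\exp\Big(O(\tau^{1/3}\log^2\tau)-\frac{r^2}{40\tau}\Big).
\]

For $r>20\tau$ take $y_r=1$, and bound the cohomology by the dimension of the complex:
\[
Z_r(1)\leq\chi_n\frac{(4\tau)^r}{r!}\leq\chi_n(e/5)^r .
\]
These terms sum to $O(\chi_ne^{-\tau})$. The theorem follows from Propositions \ref{prop:CE} and \ref{prop:reduction}.
\end{proof}

\section{A lower bound}\label{sec:lower}
In this section $g=2$. For a smooth variety or Deligne--Mumford stack $X$, consider the weight polynomial
\[
\WP(X;q)=\sum_{i,m}(-1)^i\dim\gr^W_mH^i_c(X)\,q^m .
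\]
By Poincar\'e duality, $\beta(X)$ is at least the sum of the absolute values of its coefficients.

\subsection{The weight polynomial of \texorpdfstring{$\M_{2,n}$}{M2,n}}
For $\lambda=(\lambda_1\geq\lambda_2\geq0)$ let $V_\lambda$ be the irreducible representation of $\Sp_4$ with highest weight $\lambda$. Let $\V_\lambda$ be the associated variation of Hodge structure on $\M_2$, which is pure of weight $|\lambda|$. Put
\[
\epsilon_\lambda(q)=\sum_{i,m}(-1)^i\dim\gr^W_mH^i_c(\M_2;\V_\lambda)\,q^{m-|\lambda|}.
\]
Define polynomials $c_\lambda(q)$, depending on $n$, by expanding the following function of $\gamma\in\Sp_4$ in characters:
\begin{equation}\label{eq:G}
G_n(q,\gamma):=\prod_{i=0}^{n-1}\big(q\tr\gamma-q^2-1+i\big)=\sum_\lambda c_\lambda(q)\tr(\gamma\mid V_\lambda).
\end{equation}
The next lemma is the non-equivariant case of a formula of Getzler \cite{Ge}.

\begin{lem}\label{lem:getzler}
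For any complex structure on $\Sigma_2$,
\[
(-1)^n\WP(F(\Sigma_2,n);q)=G_n(q,1),\qquad(-1)^n\WP(\M_{2,n};q)=\sum_\lambda c_\lambda(q)\,\epsilon_\lambda(q).
\]
\end{lem}
\begin{proof}
The direct image of the constant sheaf along the $m$-th fiber power of the universal curve has class $t^m$, where $t=1-\V_{(1,0)}+\Q(-1)$. The diagonals stratify this fiber power, with one copy of $\M_{2,k}$ for each partition of $[m]$ into $k$ blocks. The same partitions express $t^m$ as a sum of falling factorials. By additivity and induction, $\WP(\M_{2,n};q)$ is the weight polynomial of $\M_2$ with coefficients in $t(t-1)\cdots(t-n+1)$. A Tate twist of $\V_\lambda$ of weight $m$ contributes $q^m\epsilon_\lambda(q)$, which gives the second formula. The same argument over a point gives the first.
\end{proof}

Euler's limit formula for the Gamma function states that
\begin{equation}\label{eq:gamma}
\prod_{i=0}^{n-1}(s-1+i)=(n+1)!\ e^{\tau(s-3)}\Big(\frac1{\Gamma(s-1)}+o(1)\Big),
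\end{equation}
uniformly for $s$ in compact subsets of $\mathbb C$. We apply it with $s=q\tr\gamma-q^2$ and $q=e^{i\theta}$. For $\gamma=1$,
\begin{equation}\label{eq:symbol}
4q-q^2-3=-2(1-\cos\theta)^2+i\Psi(\theta),\qquad\Psi(\theta)=4\sin\theta-\sin2\theta .
\end{equation}
The real part vanishes to order four at $\theta=0$.

\subsection{Local systems on \texorpdfstring{$\M_2$}{M2}}
To pass from a fixed curve to $\M_2$ we need two facts about $\epsilon_\lambda$ and one about $c_\lambda$. Much finer information on the cohomology of these local systems follows from \cite{Pe15}, but rough estimates suffice here.

The mapping class group of a surface of genus $g$, with or without a marked point, has a subgroup of finite index with a finite classifying space; see \cite{Ha}. By transfer, its cohomology with coefficients in a rational representation $V$ has total dimension $O(\dim V)$, and vanishes above a degree independent of $V$. We call this the \emph{finiteness bound}.

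\begin{lem}\label{lem:euler}
There are finitely many elements $\gamma\in\Sp_4(\Z)$ of finite order and numbers $\kappa_\gamma\in\Q$, with $\kappa_1=-1/240$, such that $\epsilon_\lambda(1)=\sum_\gamma\kappa_\gamma\tr(\gamma\mid V_\lambda)$ for all $\lambda$.
\end{lem}
\begin{proof}
The automorphism group of a curve of genus $2$ acts faithfully on its first cohomology. Divide the coarse moduli space into finitely many strata $Y$ along which this group $A_Y\subset\Sp_4(\Z)$ is constant up to conjugacy. The direct image of $\V_\lambda$ is locally constant on $Y$, of rank $\dim V_\lambda^{A_Y}$. Hence
\[
\epsilon_\lambda(1)=\sum_Y\frac{\chi_c(Y)}{|A_Y|}\sum_{\gamma\in A_Y}\tr(\gamma\mid V_\lambda).
\]
The coefficient of $\gamma=1$ is the orbifold Euler characteristic of $\M_2$, which is $-1/240$ by \cite{HZ}.
\end{proof}

\begin{lem}[\textbf{Approximate purity}]\label{lem:purity}
Uniformly in $\lambda$ and $|q|=1$,
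\[
\epsilon_\lambda(q)-\epsilon_\lambda(1)=O\big(|q-1|(\lambda_1+1)^4+(\lambda_1+1)^3\big).
\]
\end{lem}
\begin{proof}
The system $\V_\lambda$ extends to the stack $\M_2^{\mathrm{ct}}$ of curves of compact type. Over a smooth locally closed substack, its cohomology is a direct summand of the cohomology of a fiber power of the universal Jacobian, shifted by $|\lambda|$. So by \cite{De}, $H^i_c$ has weights at most $i+|\lambda|$, and $H^i$ has weights at least $i+|\lambda|$.

In particular the weights of $H^*_c(\M_2;\V_\lambda)$ are at most $|\lambda|+6$. By duality, the finiteness bound and Weyl's formula, its dimension is $O((\lambda_1+1)^4)$. The weights from $|\lambda|$ to $|\lambda|+6$ thus produce the first error term. It remains to show that
\begin{equation}\label{eq:low-weights}
\dim W_{|\lambda|-1}H^*_c(U;\V_\lambda)=O\big((\lambda_1+1)^3\big)
\end{equation}
for $U=\M_2$. By the long exact sequence in compact support, it suffices to do so for $U=\M_2^{\mathrm{ct}}$ and for $U=\M_2^{\mathrm{ct}}\setminus\M_2$.

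In both cases let $j\colon U\to\overline U$ be the inclusion into the closure in $\overline\M_2$. A stable curve of genus $2$ has at most one separating node. So $\overline U$ is smooth and proper, and $\partial U=\overline U\setminus U$ is a normal crossing divisor whose local branches correspond to nonseparating nodes. By the weight bounds, $W_{|\lambda|-1}H^i_c(U;\V_\lambda)$ maps to zero in $H^i(U;\V_\lambda)$. It therefore lies in the image of $H^{i-1}(\partial U;Rj_*\V_\lambda)$.

On the coarse space of $\partial U$, each stalk of this complex has as its cohomology a summand of $H^*(\Z^m;V_\lambda)$, where $1\leq m\leq3$. By Picard--Lefschetz, the first generator of $\Z^m$ acts by a nontrivial symplectic transvection $t$. The stalk thus has total dimension at most $8\dim V_\lambda^t$. The cohomology sheaves are constructible for a finite triangulation that does not depend on $\lambda$, so the left side of \eqref{eq:low-weights} is $O(\dim V_\lambda^t)$.

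Finally, $t$ is a nontrivial unipotent element of the subgroup $\SL_2\subset\Sp_4$ attached to a hyperbolic plane. So $\dim V_\lambda^t$ is the number of irreducible $\SL_2$-summands of $V_\lambda$. This equals the total multiplicity of the weights $\mu$ with $\mu_1\in\{0,1\}$, and there are $O(\lambda_1+1)$ such weights. The multiplicity of each is at most the number of ways to write $\lambda-\mu$ as a sum of positive roots. There are four positive roots and the rank is two, so this number is $O((\lambda_1+1)^2)$.
\end{proof}

\begin{lem}\label{lem:coefficients}
Uniformly in $\lambda$ and $|\theta|\leq1$,
\[
c_\lambda(e^{i\theta})=O\big((n+1)!\ \tau^{-3}e^{-\lambda_1/\sqrt\tau}\big).
\]
\end{lem}
\begin{proof}
Let $\gamma_\varphi$ be the diagonal element with eigenvalues $e^{\pm i\varphi_1},e^{\pm i\varphi_2}$. Let $\Omega(\varphi)$ be the Weyl denominator, a trigonometric polynomial vanishing to order four at $\varphi=0$. By the Weyl character formula,
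\[
c_\lambda(q)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}G_n(q,\gamma_\varphi)\,\Omega(\varphi)\,e^{-i(\lambda_1+2)\varphi_1-i(\lambda_2+1)\varphi_2}\,d\varphi .
\]
The integrand is entire and periodic, so we may replace $\varphi_1$ by $\varphi_1-i\tau^{-1/2}$. The exponential then has modulus at most $e^{-\lambda_1/\sqrt\tau}$, and $\Omega=O(|\varphi|^4+\tau^{-2})$. The trace becomes
\[
2\cos\varphi_1+2\cos\varphi_2+O(\tau^{-1/2}|\varphi|+\tau^{-1}).
\]
Since $\cos\theta\geq1/2$, it follows from \eqref{eq:symbol} that $\re(s-3)\leq-c|\varphi|^2+O(\tau^{-1})$ for an absolute constant $c>0$. Thus $G_n=O((n+1)!\,e^{-c\tau|\varphi|^2})$ by \eqref{eq:gamma}. Finally,
\[
\int_{\mathbb R^2}(|\varphi|^4+\tau^{-2})\,e^{-c\tau|\varphi|^2}\,d\varphi=O(\tau^{-3}).\qedhere
\]
\end{proof}

\subsection{Oscillation}

\begin{prop}\label{prop:lower}
Let $X_n$ be $\M_{2,n}$ or $F(\Sigma_2,n)$. There is $c>0$ such that $\beta(X_n)\geq c\,(n+1)!\,\tau^{1/8}$ for all large $n$.
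\end{prop}
\begin{proof}
Let $q=e^{i\theta}$ with $\theta\in I=[\tau^{-1/4},2\tau^{-1/4}]$. We claim that, uniformly on $I$,
\begin{equation}\label{eq:main-term}
\frac{(-1)^n\,\WP(X_n;q)}{(n+1)!}=\kappa\,e^{-2\tau(1-\cos\theta)^2}e^{i\tau\Psi(\theta)}+o(1),
\end{equation}
where $\kappa=1$ for $F(\Sigma_2,n)$ and $\kappa=-1/240$ for $\M_{2,n}$. In the first case this is Lemma \ref{lem:getzler} together with \eqref{eq:gamma} and \eqref{eq:symbol}.

In the second case, Lemma \ref{lem:coefficients} gives
\[
\sum_\lambda|c_\lambda(q)|(\lambda_1+1)^m=O\big((n+1)!\,\tau^{(m-4)/2}\big)\qquad(m=3,4).
\]
By Lemma \ref{lem:purity}, replacing $\epsilon_\lambda(q)$ by $\epsilon_\lambda(1)$ in Lemma \ref{lem:getzler} costs $O((n+1)!\,\tau^{-1/4})$. By Lemma \ref{lem:euler} and \eqref{eq:G}, what remains is $\sum_\gamma\kappa_\gamma G_n(q,\gamma)$. For $\gamma\neq1$ the trace is an integer at most $3$, so $\re s\leq2+o(1)$ and this term is $o((n+1)!)$ by \eqref{eq:gamma}. The term $\gamma=1$ gives \eqref{eq:main-term}.

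On $I$ we have $2\tau(1-\cos\theta)^2\leq\tau\theta^4/2\leq8$. Hence
\begin{equation}\label{eq:test}
\Big|\int_I\WP(X_n;e^{i\theta})\,e^{-i\tau\Psi(\theta)}\,d\theta\Big|\geq\big(|\kappa|e^{-8}-o(1)\big)\,(n+1)!\ \tau^{-1/4}.
\end{equation}

Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St} states that $|\int_Ie^{i\psi}|\leq8\mu^{-1/2}$ for a smooth real function $\psi$ with $|\psi''|\geq\mu>0$ on $I$. For large $n$ we have $\Psi''(\theta)=4\sin\theta\,(2\cos\theta-1)\geq\tau^{-1/4}$ on $I$. So for every integer $m$,
\[
\Big|\int_Ie^{im\theta-i\tau\Psi(\theta)}\,d\theta\Big|\leq8\,\tau^{-3/8}.
\]
Expanding $\WP$ in monomials, the left side of \eqref{eq:test} is at most $8\tau^{-3/8}\beta(X_n)$. As $\frac38-\frac14=\frac18$, the proposition follows.
\end{proof}

\section{Applications}

\subsection{Moduli spaces and surface braid groups}

\begin{proof}[Proof of Theorems \ref{thm:genus2}, \ref{thm:concentration}, \ref{thm:closed} and Corollary \ref{cor:parity}]
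Let $X_n$ be $\M_{g,n}$ or $F(\Sigma_g,n)$. For large $n$, the number $|\chi(X_n)|$ is a fixed positive multiple of $(n+2g-3)!$. This is \eqref{eq:HZ} in the first case, and follows from $\chi=\prod_{i=0}^{n-1}(2-2g-i)$ in the second.

Forgetting all points but the first fibers $X_n$ over the orbifold $\M_{g,1}$ or over $\Sigma_g$, with fiber $F(\Sigma_g^\circ,n-1)$. By the Serre spectral sequence and the finiteness bound, there are constants $C$ and $p_0$ with
\[
\dim H^i(X_n)\leq C\sum_{p=0}^{p_0}\dim H^{i-p}(F(\Sigma_g^\circ,n-1)).
\]
Theorem \ref{thm:punctured} with $j=0$ now gives the upper bounds on $\beta(X_n)$. The inequality $\beta\geq|\chi|$ is trivial, and the stronger lower bound in genus $2$ is Proposition \ref{prop:lower}.

The right side above vanishes for $i\geq n+p_0$, by Proposition \ref{prop:CE}. For the degrees $i<n-\tau^{2/3}\log^2\tau$, apply Theorem \ref{thm:punctured} with $j=\tau^{2/3}\log^2\tau-1$. Their total dimension, divided by $|\chi(X_n)|$, is at most
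\[
\exp\Big(O(\tau^{1/3}\log^2\tau)-\tfrac1{40}\tau^{1/3}\log^4\tau\Big),
\]
which tends to zero.

Finally, in genus $2$ the dimensions of the even and odd cohomology have sum $\beta(X_n)$ and difference $\chi(X_n)=o(\beta(X_n))$. This proves the corollary.
\end{proof}

\subsection{The critical genus and open questions}\label{sec:questions}
The special role of genus $2$ is visible in the weight polynomial of $F(\Sigma_g^\circ,n)$, which is $\pm\prod_{i=0}^{n-1}(2gq-q^2+i)$. On the unit circle its growth is governed by
\[
\re(2gq-q^2)=(2g-1)-(2g-4)(1-\cos\theta)-2(1-\cos\theta)^2 .
\]
For $g=1$ the maximum is not at $\theta=0$, so the cohomology exceeds the Euler characteristic by a power of $n$. The hypothesis $g\geq2$ in Theorem \ref{thm:punctured} is therefore necessary. For $g\geq3$ there is a nondegenerate maximum at $\theta=0$, and the argument of \S\ref{sec:lower} gains nothing. Only for $g=2$ is the maximum degenerate.

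The exponent $1/3$ in our upper bound balances two losses. Each of the roughly $\delta^{-1}$ windows costs a power of $\tau$, and the mismatch between consecutive windows costs $\exp(O(\delta^2\tau))$. We do not know whether either loss reflects actual cohomology.

\begin{question}
Is $\beta(\M_{2,n})/(n+1)!$ bounded by a power of $\log n$? Is it of order $(\log n)^{1/8}$?
\end{question}

\begin{thebibliography}{BCGY}
\small
\bibitem[BCGY]{BCGY} C.~Bibby, M.~Chan, N.~Gadish and C.~H.~Yun, \emph{Homology representations of compactified configurations on graphs applied to $\M_{2,n}$}, arXiv:2109.03302.
\bibitem[CK]{CK} J.~Choi and Y.-H.~Kiem, \emph{Asymptotic distributions of the Betti and Hodge numbers of $\overline{\M}_{g,n}$}, arXiv:2610.38161.
\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.
\bibitem[DS]{DS} P.~Diaconis and L.~Saloff-Coste, \emph{Convolution powers of complex functions on $\Z$}, arXiv:1205.6490.
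\bibitem[DK]{DK} G.~C.~Drummond-Cole and B.~Knudsen, \emph{Betti numbers of configuration spaces of surfaces}, arXiv:1608.07490.
\bibitem[FH]{FH} J.~Friedman and P.~Hanlon, \emph{On the Betti numbers of chessboard complexes}, J. Algebraic Combin. 8 (1998), 193--203.
\bibitem[GH]{GH} N.~Gadish and L.~Hainaut, \emph{Configuration spaces on a wedge of spheres and Hochschild--Pirashvili homology}, arXiv:2202.12494.
\bibitem[Ge]{Ge} E.~Getzler, \emph{Resolving mixed Hodge modules on configuration spaces}, Duke Math. J. 96 (1999), 175--203.
\bibitem[Ha]{Ha} J.~Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986), 157--176.
\bibitem[HZ]{HZ} J.~Harer and D.~Zagier, \emph{The Euler characteristic of the moduli space of curves}, Invent. Math. 85 (1986), 457--485.
\bibitem[He]{He} G.~W.~Hedstrom, \emph{Norms of powers of absolutely convergent Fourier series}, Michigan Math. J. 13 (1966), 393--416.
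\bibitem[JR]{JR} R.~Jim\'enez Rolland, \emph{Representation stability for the cohomology of the moduli space $\M_g^n$}, arXiv:1106.0947.
\bibitem[Jo]{Jo} K.~Johansson, \emph{Discrete orthogonal polynomial ensembles and the Plancherel measure}, Ann. of Math. 153 (2001), 259--296.
\bibitem[Ki]{Ki} Y.-H.~Kiem, \emph{Hodge--Deligne polynomials and $S_n$-representations on the cohomology of $\overline{\M}_{2,n}$}, arXiv:2610.33971.
\bibitem[Ko]{Ko} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.
\bibitem[Kr]{Kr} I.~K\v{r}\'i\v{z}, \emph{On the rational homotopy type of configuration spaces}, Ann. of Math. 139 (1994), 227--237.
\bibitem[Pa]{Pa} R.~Pagaria, \emph{Asymptotic growth of Betti numbers of ordered configuration spaces on an elliptic curve}, arXiv:2005.02106.
\bibitem[Pe15]{Pe15} D.~Petersen, \emph{Cohomology of local systems on the moduli of principally polarized abelian surfaces}, Pacific J. Math. 275 (2015), 39--61.
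\bibitem[Pe20]{Pe20} D.~Petersen, \emph{Cohomology of generalized configuration spaces}, Compos. Math. 156 (2020), 251--298.
\bibitem[Po]{Po} G.~Powell, \emph{Lie algebra homology with coefficients tensor products of the adjoint representation in relative polynomial degree 2}, arXiv:2507.03453.
\bibitem[St]{St} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.
\bibitem[Th]{Th} V.~Thom\'ee, \emph{Stability of difference schemes in the maximum-norm}, J. Differential Equations 1 (1965), 273--292.
\bibitem[To]{To} B.~Totaro, \emph{Configuration spaces of algebraic varieties}, Topology 35 (1996), 1057--1067.
\end{thebibliography}

\end{document}
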